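\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Congruences and the inverse Galois problem]
{Congruences and the inverse Galois problem: groups of type $B_n$ and $G_2$}
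\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Earlier work}

Fix a prime $\ell$. Wiese \cite{W} used modular forms to realize
$\PSL_2(\F_{\ell^k})$ as a Galois group over $\Q$ for infinitely many $k$.
Khare, Larsen and Savin proved analogues for type $C_n$ in \cite{KLS1}, and
for types $B_n$ and $G_2$ in \cite{KLS2}. The argument of \cite{KLS2} has
three stages.

\begin{enumerate}
\item Poincar\'e series give a generic cusp form on $\Sp_{2n}$ or $\G_2$ with
prescribed supercuspidal components. These components come from the
construction of DeBacker and Reeder and the descent of Jiang and Soudry.
\item The form is transferred to $\GL_{2n+1}$, where an $\ell$-adic
representation can be attached to it. For $\G_2$ the transfer passes through
an exceptional theta correspondence. The local components have to be followed
through each lift.
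\item The image modulo $\ell$ is found from the theorem of Larsen and Pink
\cite{LP}. Proper algebraic subgroups are excluded by means of a deeply
embedded metacyclic group, a classification of minuscule and almost minuscule
representations, and the orders of elements in Weyl groups.
\end{enumerate}

The local calculations for $\G_2$ have since become part of a local Langlands
correspondence \cite{HKT,GS}, which is built on the same theta lifts. We know
of no other proof of the theorem of \cite{KLS2}.

\subsection{Main theorem}

We give a shorter proof, which treats the two types together and yields a
slightly stronger result.

\begin{Thm}\label{main}
Let $\ell$ be a prime, and let $t$ and $n$ be positive integers.
\begin{enumerate}
\item For some multiple $k$ of $t$, the simple group $\G_2(\F_{\ell^k})$ is a
Galois group over $\Q$.
\item If $\ell$ is odd, then for some multiple $k$ of $t$ the simple group
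$\SO_{2n+1}(\F_{\ell^k})^{\der}$ is a Galois group over $\Q$.
\end{enumerate}
\end{Thm}

This contains all three parts of the main theorem of \cite{KLS2}. There (2) is
proved for $\ell\equiv3,5\pmod 8$, while for the other odd primes it is left
open whether the group obtained is $\SO_{2n+1}(\F_{\ell^k})$ or its derived
group.

\subsection{Sketch of proof}

Let $G$ be $\SO_{2n+1}$ or $\G_2$. We start from one classical newform and a
large auxiliary prime $p$. A symmetric power of its mod $p$ representation
takes values in $G$. We lift it back to characteristic zero inside $G$, with
inertia of order $p$ at some new primes. The lift belongs to a compatible
system, and our Galois group $\Gamma$ is the image of the $\ell$-adic member
modulo $\ell$.

The new inertia groups can be chosen freely, so we place almost every class of
order $p$ in $\Gamma$. A count then shows that an algebraic group which
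contains $\Gamma$ and has few components has maximal rank. One of the new
primes also supplies a Coxeter element. A proper subgroup of $G$ containing a
maximal torus and a Coxeter element has a quadratic character which is $-1$ on
that element. The determination of $\Gamma$, including the question of the
spinor norm, is thus reduced to Legendre symbols.

No automorphic form on $\Sp_{2n}$ or $\G_2$ occurs in the argument, nor does
any classification of representations. In exchange for stages (1) and (2) we
use a dimension bound for deformation rings \cite{BG} and general theorems on
$\GL_m$ from \cite{BLGGT}. The latter are deep, and are more recent than
\cite{KLS2}. They are stated in Section~\ref{global}, and they make no
reference to $\G_2$ or to the image modulo $\ell$. We also keep the theorem of
Larsen and Pink.

The lifting method is that of Khare and Wintenberger \cite{KW}. Our
Section~\ref{global} follows its use in \cite{HKT} for $\G_2$ and in
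\cite{PT,BCG} for orthogonal groups. Deforming a modular form along the
principal $\SL_2$ is an idea of Patrikis \cite{Pa}, and it is combined with
compatible systems in \cite{BCE}. From \cite{KLS1,KLS2} we take the prime
$q_0$ below (a generalization of the good dihedral primes of \cite{KW}), its
use in proving irreducibility, and the way of forcing $t\mid k$. What we add
is the criterion of Theorem~\ref{criterion}, the local conditions which feed
it, and the choice of level which removes the congruence on $\ell$.

\subsection{Notation}

Put $m=2n+1$. Throughout, $G$ is either the split group $\SO_m$, with $\ell$
odd, or the split group $\G_2\subset\SO_7$, with $n=3$. We write $V$ for its
standard representation of dimension $m$. The weights of $V$ are $0$ and the
$2n$ short roots (for $n=1$ both roots count as short). Eigenvalues,
characteristic polynomials and irreducibility refer to $V$. We call an element
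\emph{regular} if it has $m$ distinct eigenvalues.

For a prime $u$, let $I_u\subset W_u\subset D_u\subset G_\Q$ be the inertia,
Weil and decomposition groups, and let $\Fr_u$ be an arithmetic Frobenius
element. A \emph{quadratic character} is a homomorphism to $\{\pm1\}$,
possibly trivial. Once $p$ is fixed, $\cO$ denotes the ring of integers of a
finite extension of $\Q_p(\mu_p)$, enlarged whenever necessary, and $\F$
denotes its residue field.

\section{A modular form}\label{form}

Let $C$ be the constant of Theorem~\ref{criterion}, which depends only on $G$.
By Zsigmondy's theorem, every integer greater than $6$ is the order of $\ell$
modulo some prime. We can therefore fix a prime $p>C$, different from $\ell$,
such that
\begin{equation}\label{order}
2t\cdot m!\ \text{ divides the order of $\ell$ in }\F_p^\times .
\end{equation}
In particular $p\equiv1\pmod{4n}$ and $p>2(m+1)$. By Dirichlet's theorem there
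are distinct odd primes $w,v_1,v_2$, different from $\ell$ and $p$, such that
\begin{itemize}
\item $w>\max(m,5)$, $w\equiv1\pmod4$, and $\leg w\ell=-1$ if $\ell$ is odd;
\item $v_1\equiv1\pmod{\ell w}$ and $\leg{v_1}p=-1$;
\item $v_2\equiv1\pmod{\ell p}$ and $\leg{v_2}w=-1$.
\end{itemize}
Put $N=v_1v_2w^3$. By the genus formula for modular curves, the new subspace
of $S_2(\Gamma_0(N))$ has dimension $(v_1-1)(v_2-1)(w-1)^2(w+1)/12$. Let $f$
be any newform in it, and let $\rho_f:G_\Q\to\PGL_2(\cO)$ be the
projectivization of a $p$-adic representation attached to $f$.

\begin{lemma}\label{seed}
\begin{enumerate}
\item Over $\bar\Q_p$, the restriction $\rho_f|_{D_{v_i}}$ is conjugate to
$\left(\begin{smallmatrix}\varepsilon&*\\0&1\end{smallmatrix}\right)$, where
$\varepsilon$ is the cyclotomic character and $*$ is non-zero on $I_{v_i}$.
\item The group $\rho_f(D_w)$ equals $\rho_f(I_w)$ and is dihedral of order
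$2w$.
\item The image $P$ of the reduction $\bar\rho_f$ is conjugate to
$\PSL_2(\F')$ or $\PGL_2(\F')$ for a finite field $\F'\supset\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use local-global compatibility \cite{Ca1}. Part (1) holds because $v_i$
exactly divides $N$.

The parameter at $w$ has conductor exponent $3$ and, after an unramified
twist, trivial determinant. Principal series and special parameters with
trivial determinant have even exponent or exponent $1$. So our parameter is
irreducible. As $w$ is odd, it is induced from a character $\theta$ of a
quadratic extension $K/\Q_w$. By the conductor formula, $K$ is ramified and
$\theta$ has conductor exponent $2$. The determinant condition says that
$\theta|_{\Q_w^\times}$ is the quadratic character $\eta$ of $K/\Q_w$. Hence
the ratio of $\theta$ to its Galois conjugate is $\theta^2$. Choose a
uniformizer $\varpi$ of $K$ with $\varpi^2\in\Q_w$. Then $\theta^2$ is trivial
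on $\Z_w^\times$, has order $w$ on $1+\varpi\cO_K$, and satisfies
$\theta^2(\varpi)=\eta(\varpi^2)=\eta(-1)=1$. So $\theta^2$ has order $w$ both
on $K^\times$ and on the units, which gives (2).

The group $P$ contains a dihedral group of order $2w$, which is prime to $p$
and greater than $10$. By Dickson's classification, (3) holds unless $P$ is
dihedral. In that case $P$ has a non-trivial quadratic character $\chi$ such
that every element outside $\ker\chi$ has eigenvalue ratio $-1$. Neither $v_1$
nor $v_2$ is congruent to $-1$ modulo $p$, as $-1$ is a square. So (1) shows
that $\chi$ is trivial on $I_{v_i}$ and on $\Fr_{v_i}$. Thus $\chi$ is
$\leg\cdot p$, $\leg\cdot w$ or their product, and none of these is $1$ at
both $v_1$ and $v_2$.
\end{proof}

Let $\varphi:\PGL_2\to G$ be the principal homomorphism over $\Z_p$
\cite[\S2]{Se}. It acts on $V$ by $\Sym^{2n}\otimes\det^{-n}$, so
$\varphi(\diag(z,1))$ has the eigenvalues $z^{-n},\dots,z^n$. Put
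\[
\rho_0=\varphi\circ\rho_f:G_\Q\to G(\cO),
\]
and let $\bar\rho$ be its reduction. Then $\rho_0$ is unramified outside $Np$,
and it is crystalline at $p$ with Hodge--Tate weights $-n,\dots,n$. Since
$\PSL_2(\F')$ is perfect and $2n<p$, the restriction of $\bar\rho$ to
$G_{\Q(\mu_p)}$ is absolutely irreducible.

\section{Local parameters}\label{local}

Call a homomorphism $D_u\to G(\cO)$ \emph{rigid} if its image has finite
centralizer in $G(\bar\Q_p)$.

Suppose that the image contains a regular element $s$ and an element which
conjugates $s$ to $s^{-1}$. Then the homomorphism is rigid. Indeed, an element
of the centralizer acts on the $\zeta$-eigenline of $s$ by a scalar $x_\zeta$.
Orthogonality gives $x_{\zeta^{-1}}=x_\zeta^{-1}$, and the second element
gives $x_{\zeta^{-1}}=x_\zeta$, so $x_\zeta=\pm1$.

For $u\mid N$ put $\rho_u=\rho_0|_{D_u}$. Since $w>m$, the preceding remark
and Lemma~\ref{seed}(2) show that $\rho_w$ is rigid. By Lemma~\ref{seed}(1),
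the image of $\rho_{v_i}$ contains a regular element and a unipotent element
with one Jordan block. Only scalars commute with both, so $\rho_{v_i}$ is
rigid too.

We now construct the parameters at the new primes. Fix $a\in\F_p^\times$ of
order $2n$. It is a square, because $p\equiv1\pmod{4n}$.

\begin{lemma}\label{coxeter}
Let $s$ and $c$ be points of $G$ over an algebraically closed field of
characteristic $0$ or $\ell$. Assume that $s$ has order $p$ and
$csc^{-1}=s^a$.
\begin{enumerate}
\item The element $s$ is regular and its centralizer is a maximal torus. The
element $c$ normalizes this torus and permutes its $2n$ short roots
cyclically.
\item In characteristic $0$, the $\langle s,c\rangle$-module $V$ is the sum of
an irreducible module of dimension $2n$, on which $c$ has characteristic
polynomial $x^{2n}-1$, and a line, on which $c$ acts by $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
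Let $\zeta\neq1$ be an eigenvalue of $s$. Then $1$ and the $\zeta^{a^i}$ are
$m$ distinct eigenvalues. So the centralizer of $s$ is commutative, and it
equals any maximal torus containing $s$. The $\zeta^{a^i}$-eigenlines are the
non-zero weight spaces of this torus, and $c$ permutes them cyclically. This
proves (1) and the irreducibility in (2).

If $e$ is a $\zeta$-eigenvector, then $c^ne$ is a $\zeta^{-1}$-eigenvector and
$c^{2n}e$ is a multiple of $e$. The invariant symmetric form satisfies
$0\ne(e,c^ne)=(c^ne,c^{2n}e)$, so $c^{2n}e=e$. This gives the characteristic
polynomial, and $\det c=1$ gives the action on the remaining line.
\end{proof}

Let $T$ be a split maximal torus of $G$ over $\Z_p$, and let $T[p]$ be the
$p$-torsion subgroup of $T(\cO)$.

\begin{Prop}\label{tame}
There are a finite set $Q$ of primes, each a square in
$(\Z/8\ell Np\,\Z)^\times$, and rigid lifts $\rho_q:D_q\to G(\cO)$ of
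$\bar\rho|_{D_q}$ for $q\in Q$, such that:
\begin{enumerate}
\item each $\rho_q(I_q)$ has order $p$;
\item every regular element of $T[p]$ is conjugate to an element of some
$\rho_q(I_q)$;
\item some $q_0\in Q$ satisfies $q_0\equiv a\pmod p$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $c_0\in G(\Z_p)$ normalize $T$ and represent a Coxeter element. On the
cocharacter lattice it has characteristic polynomial $x^n+1$ for $\SO_m$, and
$x^2-x+1$ for $\G_2$. Hence $c_0^n$ inverts $T$. Since $a$ is a root of this
polynomial modulo $p$, there is also an $s_0\ne1$ in $T[p]$ with
$c_0s_0c_0^{-1}=s_0^a$.

By Lemma~\ref{coxeter}, $c_0^{2n}=1$, and the reduction $\bar c_0$ has the
same characteristic polynomial as $\varphi(\diag(a,1))$. Semisimple classes in
$G$ are determined by their characteristic polynomials. (For $\G_2$ this holds
because the characters of $V$ and $\wedge^2V$ generate the ring of class
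functions.) Therefore
\begin{equation}\label{conj}
\bar c_0\ \text{ is conjugate to }\ \varphi(\diag(a,1))\ \text{ in }\
G(\bar\F_p).
\end{equation}

Let $(s,j)$ run over the pair $(s_0,1)$ and the pairs $(s,n)$ with $s\in T[p]$
regular. In every case $c_0^jsc_0^{-j}=s^{a^j}$. For each pair we choose a new
prime $q$ such that
\[
q\equiv1\ (\mathrm{mod}\ 8\ell N),\qquad q\equiv a^j\ (\mathrm{mod}\ p),\qquad
\bar\rho_f(\Fr_q)\sim\diag(a^j,1).
\]
Chebotarev's theorem allows this. By Lemma~\ref{seed}(3), the field cut out by
$\bar\rho_f$ meets $\Q(\mu_{8\ell Np})$ in a field of degree at most $2$. The
prescribed elements of the two Galois groups are squares, so both are trivial
on this intersection.

By \eqref{conj} there is $g\in G(\cO)$ such that $gc_0^jg^{-1}$ reduces to
$\bar\rho(\Fr_q)$. Define a tame homomorphism $\rho_q$ by sending $\Fr_q$ to
$gc_0^jg^{-1}$ and a generator of tame inertia to $gsg^{-1}$. It lifts the
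unramified representation $\bar\rho|_{D_q}$, because $s$ reduces to $1$. It is
rigid, because $s$ is regular and is inverted by $c_0^n$.
\end{proof}

\section{Global lift}\label{global}

Put $\Sigma=Q\cup\{v_1,v_2,w\}$ and $S=\Sigma\cup\{p\}$, and let $\g$ be the
Lie algebra of $G$ over $\F$. By a \emph{component} at a place prime to $p$ we
mean the quotient of the local framed deformation ring by a minimal prime not
containing $p$. At a place above $p$ we use instead the crystalline framed
deformation ring with the Hodge type of $\rho_0$. This type is regular. We
take $\cO$ so large that all components are geometrically irreducible. We need
two general results.

\begin{Thm}[{\cite[Theorem A and Proposition 4.2.6]{BG}}]\label{dimension}
For $G$-valued lifts of $\bar\rho$, every component at $u\ne p$ has Krull
dimension $1+\dim G$. Assume that $H^0(G_\Q,\g)=H^0(G_\Q,\g^*(1))=0$, and that
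the dimension of the fixed space of complex conjugation on $\g$ is the number
of positive roots. Choose a component at each $u\in S$. Then the universal
ring for deformations of $\bar\rho$ which are unramified outside $S$ and lie
on these components has Krull dimension at least $1$.
\end{Thm}

\begin{Thm}[{\cite[Theorems 4.5.1, 2.3.2 and 5.5.1]{BLGGT}}]\label{automorphy}
Let $p\ge2(m+1)$. Let $r_0:G_\Q\to\SO_m(\cO)$ be unramified outside $S$ and
crystalline at $p$ with Hodge--Tate weights $-n,\dots,n$. Assume that
$\bar r_0|_{G_{\Q(\mu_p)}}$ is absolutely irreducible, and let $M$ be the
extension of $\Q(\mu_p)$ which it cuts out.
\begin{enumerate}
\item Every imaginary CM field linearly disjoint from $M$ lies in a CM field
$F$, also linearly disjoint from $M$, such that $r_0|_{G_F}$ is attached to a
regular algebraic polarized cuspidal representation of $\GL_m(\mathbb A_F)$ of
level prime to $p$.
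\item Let $F$ be such a field, and suppose that every place of its maximal
totally real subfield above $S$ splits in $F$. Over each of these choose one
place of $F$, and there a component for $\GL_m$ containing $r_0$. Then the
universal ring for polarized deformations of $\bar r_0|_{G_F}$ which are
unramified outside $S$ and lie on these components is finite over $\cO$.
\item For any isomorphism $\iota:\bar\Q_p\to\bar\Q_\ell$ there is a continuous
semisimple $r:G_\Q\to\GL_m(\bar\Q_\ell)$ such that, at every prime
$u\neq p,\ell$, the Frobenius-semisimplified Weil--Deligne representations of
$r_0$ and $r$ correspond under $\iota$.
\end{enumerate}
\end{Thm}

Part (2) is the minimal finiteness theorem of Thorne \cite[Theorem 10.1]{Th}.
In it, ``polarized'' means conjugate self-dual with the multiplier of $r_0$.
All we use of this notion is that an $\SO_m$-valued deformation of $\bar r_0$
restricts to a polarized one \cite[\S1.1]{BLGGT}. The hypotheses above imply
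those of \cite{BLGGT}: an orthogonal representation is polarized and totally
odd, $r_0$ is potentially diagonalizable by \cite[Lemma 1.4.3]{BLGGT}, and the
residual image is adequate by \cite[Proposition 2.1.2]{BLGGT}.

\begin{Prop}\label{lift}
There is a lift $\rho:G_\Q\to G(\cO)$ of $\bar\rho$, unramified outside $S$
and crystalline at $p$ with Hodge--Tate weights $-n,\dots,n$, with the
following property. For each $u\in\Sigma$, the restriction $\rho|_{D_u}$ is
trivial on $\ker\rho_u$ and has the same characteristic polynomials as
$\rho_u$.
\end{Prop}

\begin{proof}
\emph{Local conditions.} Let $R_p$ be a component at $p$ containing $\rho_0$.
For $u\in\Sigma$, conjugate $\rho_u$ by the universal point of the formal
group of $G$. This gives a map from the framed deformation ring at $u$ to a
power series ring over $\cO$ in $\dim G$ variables. Its image $R_u$ is a
domain. Since $\rho_u$ is rigid, the map $g\mapsto g\rho_ug^{-1}$ is injective
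on the tangent space at $g=1$ in characteristic zero. Hence
$\dim R_u[1/p]\ge\dim G$, and $R_u$ is a component by
Theorem~\ref{dimension}. By construction, the lift over $R_u$ has the same
kernel and the same characteristic polynomials as $\rho_u$.

Let $R$ be the global deformation ring defined by these components. It
suffices to show that $R$ is finite over $\cO$ and has dimension at least $1$,
for then it has a point in the integers of a finite extension of $\Q_p$.

\smallskip
\emph{Lower bound.} As $p>3$, the trace form of $V$ is non-degenerate on $\g$.
So $\g$ is self-dual and is a direct summand of $\mathfrak{gl}_m$. It contains
no non-zero scalar, so by Schur's lemma it has no invariants under
$G_{\Q(\mu_p)}$. Thus both groups $H^0$ in Theorem~\ref{dimension} vanish.
Complex conjugation maps to a conjugate of $\varphi(\diag(-1,1))$, which by
\eqref{conj} is conjugate to $\bar c_0^{\,n}$. This involution is $-1$ on the
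Lie algebra of $T$ and exchanges opposite root spaces, so its fixed space has
the required dimension. Hence $\dim R\ge1$.

\smallskip
\emph{Removing the new ramification.} By weak approximation there is a monic
polynomial of degree $p$ over $\Q$ which has only real roots and is Eisenstein
at every $q\in Q$. Let $F_1$ be the field it defines, and let $E$ be an
imaginary quadratic field in which all primes of $S$ split. Take $r_0=\rho_0$
in Theorem~\ref{automorphy}. The field $M$ is unramified outside $Np$, so it
does not contain $E$. Moreover $EM$ is unramified at $q_0$, where $F_1$ is
totally ramified. So $F_1E$ is linearly disjoint from $M$. Let $F\supset F_1E$
be given by part (1) of that theorem. It satisfies the splitting condition of
part (2), since it contains $E$.

Consider a place of $F$ above $u\in S$. We claim that, at this place, the lift
over $R_u$ lies on a component for $\GL_m$ which contains $\rho_0$. If
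$u\mid Np$, this holds because $R_u$ is a domain which has $\rho_0|_{D_u}$ as
a point. If $u\in Q$, the ramification index of the place is divisible by $p$,
so the lift over $R_u$ becomes unramified by Abhyankar's lemma. The
representation $\rho_0$ is unramified there too. The unramified lifts are
parametrized by a power series ring over $\cO$, so one component contains them
all. This proves the claim.

By Theorem~\ref{automorphy}(2), the eigenvalues of elements of $G_F$ in the
universal deformation over $R$ are therefore integral over $\cO$.

\smallskip
\emph{Finiteness.} Let $A$ be the quotient of $R$ by a prime ideal containing
$p$. Every element of $G_\Q$ has a power in $G_F$, so its trace in $A$ is
algebraic over $\F$. As $A$ is a local domain with residue field $\F$, this
trace lies in $\F$. A $\GL_m$-valued deformation of an absolutely irreducible
representation is determined by its traces \cite[Th\'eor\`eme 1]{Ca2}. So the
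deformation over $A$ becomes trivial in $\GL_m$.

If $A\ne\F$, then $A$ surjects onto the dual numbers over $\F$. This gives a
non-zero class in $H^1(G_\Q,\g)$ which dies in $H^1(G_\Q,\mathfrak{gl}_m)$.
That is impossible, since $\g$ is a direct summand. Hence $A=\F$. It follows
that $R/pR$ is Artinian, and so $R$ is finite over $\cO$.
\end{proof}

\section{The $\ell$-adic representation}\label{Galois}

Fix $\iota$, and let $r:G_\Q\to\GL_m(\bar\Q_\ell)$ be given by
Theorem~\ref{automorphy}(3), applied now to $r_0=\rho$. Then:
\begin{itemize}
\item for $u\notin S\cup\{\ell\}$, the representation $r$ is unramified at $u$
and $r(\Fr_u)$ has the characteristic polynomial of an element of $G$;
\item for $u\in\Sigma$ and $g\in W_u$, the elements $r(g)$ and
$\iota\rho_u(g)$ have the same characteristic polynomial;
\item for $q\in Q$, the group $r(I_q)$ has order $p$.
\end{itemize}
Let $s$ generate $r(I_{q_0})$ and put $c=r(\Fr_{q_0})$. Then $csc^{-1}=s^a$.

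\begin{lemma}\label{quadratic}
A quadratic character of $G_\Q$ which is trivial on $\ker r$ is unramified
outside $\ell Np$ and is trivial on $\Fr_{q_0}$.
\end{lemma}

\begin{proof}
It is unramified at each $q\in Q$ because $p$ is odd. So its conductor divides
$8\ell Np$, and $q_0$ is a square modulo this number.
\end{proof}

\begin{Prop}\label{inG}
The representation $r$ is irreducible, and a conjugate of it takes values in
$G(\bar\Q_\ell)$.
\end{Prop}

\begin{proof}
By Chebotarev's theorem, $r$ is self-dual and $\det r=1$. Suppose that $r$ is
reducible. Lemma~\ref{coxeter}(2), applied to $\rho_{q_0}$, shows that $r$ is
the sum of an irreducible representation of dimension $2n$ and a character
$\chi$ with $\chi(\Fr_{q_0})=-1$. Self-duality makes $\chi$ quadratic, contrary
to Lemma~\ref{quadratic}. So $r$ is irreducible. Being self-dual of odd
dimension and of determinant $1$, it can be conjugated into $\SO_m$.

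Now let $G=\G_2$. (See \cite{Ch} for more general results of this kind.) We
have $\wedge^3V\cong V\oplus\Sym^2V$. By Chebotarev's theorem and
semisimplicity, the same holds for $r$. Hence $r$ fixes a trivector
$\omega\ne0$. Let $e$ and $e_i$, for $i\in\Z/6\Z$, be eigenvectors of $s$ with
eigenvalues $1$ and $\zeta^{a^i}$. Two sixth roots of unity in $\F_p$ have sum
zero only if they are opposite, and three distinct ones only if they form a
coset of $\mu_3$. Invariance under $s$ therefore gives
\[
\omega=\alpha_0\,e_0\wedge e_2\wedge e_4+\alpha_1\,e_1\wedge e_3\wedge e_5
+\sum_{i=0}^2\beta_i\,e\wedge e_i\wedge e_{i+3}.
\]
By invariance under $c$, the $\alpha_i$ are all zero or all non-zero, and
likewise the $\beta_i$. If the $\alpha_i$ vanish, the vectors $x$ with
$x\wedge\omega=0$ form a proper non-zero invariant subspace. If the $\beta_i$
vanish, the linear forms whose contraction with $\omega$ is zero form such a
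subspace of the dual. Both cases contradict irreducibility, so all five
coefficients are non-zero.

The five monomials have linearly independent weights under the diagonal torus
of $\GL_7$. Rescaling the basis thus turns $\omega$ into Dickson's standard
trivector. Its stabilizer in $\GL_7$ is $\G_2\times\mu_3$ \cite{CH}, and so
its stabilizer in $\SL_7$ is $\G_2$.
\end{proof}

After a further conjugation in $G(\bar\Q_\ell)$, the compact group $r(G_\Q)$
consists of points of $G$ over the integers of a finite extension of $\Q_\ell$
(see \cite[Theorem 4.8]{BHKT}). Reduction gives
\[
\bar r:G_\Q\to G(\bar\F_\ell),
\]
and the image of $\bar r$ is a finite Galois group over $\Q$.

\section{A group-theoretic criterion}

We use the theorem of Larsen and Pink in the following form, as does
\cite{KLS2}.

\begin{Thm}[{\cite[Theorem 0.5]{LP}}]\label{LP}
There is a constant $C_0$, depending only on $G$, such that every finite
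subgroup $\Gamma\subset G(\bar\F_\ell)$ either lies in a proper closed
subgroup with at most $C_0$ connected components, or satisfies
\begin{equation}\label{squeeze}
(G^\sigma)^{\der}\subset\Gamma\subset G^\sigma
\end{equation}
for some Frobenius map $\sigma$ of $G$.
\end{Thm}

\begin{Thm}\label{criterion}
Put $C=\max(C_0,\,m^2+m!)$. Let $p>C$ be a prime different from $\ell$, and
let $\Gamma\subset G(\bar\F_\ell)$ be a finite subgroup. Assume that:
\begin{enumerate}
\item every regular element of order $p$ in $G(\bar\F_\ell)$ has the same
characteristic polynomial as some element of order $p$ in $\Gamma$;
\item $\Gamma$ contains elements $s$ and $c$ such that $s$ has order $p$ and
$csc^{-1}=s^a$, where $a\in\F_p^\times$ has order $2n$;
\item every quadratic character of $\Gamma$ is trivial on $c$.
\end{enumerate}
Then $\Gamma$ satisfies \eqref{squeeze}.
\end{Thm}

\begin{proof}
Let $H\supset\Gamma$ be a closed subgroup of $G$ with at most $C_0$
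components. By Theorem~\ref{LP} it is enough to show that $H=G$.

Let $\nu$ be the rank of $G$. The difference of two distinct weights of $V$ is
not divisible by $p$. So a maximal torus of $G$ has at least
$p^\nu-m^2p^{\nu-1}$ regular elements of order $p$. At most $m!$ of them share
a characteristic polynomial. By (1), the elements of order $p$ in $\Gamma$
thus have more than $p^{\nu-1}$ different characteristic polynomials. These
elements are semisimple, and they lie in $H^\circ$ because $p>C_0$. They are
therefore all conjugate into one maximal torus of $H^\circ$, and this torus
must have rank $\nu$.

Let $T$ be a maximal torus of $H^\circ$ containing $s$. It is maximal in $G$.
By Lemma~\ref{coxeter}(1), $c$ normalizes $T$ and acts on the short roots as a
cycle of length $2n$, which is an odd permutation. Put
\[
W_H=N_H(T)/T,\qquad W_0=N_{H^\circ}(T)/T.
\]
Conjugacy of maximal tori gives $H/H^\circ\cong W_H/W_0$. The group $W_0$ is
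generated by the reflections in those roots $\alpha$ for which the centralizer
of $(\ker\alpha)^\circ$ in $H^\circ$ is not solvable \cite[7.1.9]{Sp}. For
such an $\alpha$, both root subgroups $U_{\pm\alpha}$ lie in $H$.

Suppose that $H$ contains no short root subgroup. Then $W_0$ is generated by
reflections in long roots, and each of these acts on the short roots as a
product of two transpositions. The sign of the permutation of the short roots
is therefore a quadratic character of $W_H/W_0$, and hence of $\Gamma$. It is
$-1$ on $c$, contrary to (3).

So $H$ contains one short root subgroup. Conjugating by powers of $c$, we see
that it contains all of them. If $G=\SO_m$, these subgroups generate $G$,
since $\ell$ is odd. If $G=\G_2$, then $c$ is a rotation of order $6$ of the
root system, and the same argument applies with ``long'' and ``short''
exchanged. So $H$ contains every root subgroup, and again $H=G$.
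\end{proof}

\section{Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma=\bar r(G_\Q)$. The isomorphism $\iota$, followed by reduction,
identifies the $p$-th roots of unity in $\bar\Q_p$ with those in
$\bar\F_\ell$. So Proposition~\ref{tame}(2) gives hypothesis (1) of
Theorem~\ref{criterion}. The reductions of the elements $s$ and $c$ of
Section~\ref{Galois} give hypothesis (2), and Lemma~\ref{quadratic} gives
hypothesis (3). Hence $\Gamma$ satisfies \eqref{squeeze}.

Either $G^\sigma\cong G(\F_{\ell^k})$ for some $k$, or $\ell=3$ and $G^\sigma$
is a Ree subgroup of $\G_2(\F_{3^k})$ with $k$ odd. In both cases $\Gamma$
embeds in $\GL_m(\F_{\ell^k})$. Since $p$ divides the order of $\Gamma$, it
divides $\ell^{ik}-1$ for some $i\le m$. By \eqref{order}, $2t\cdot m!$
divides $ik$, and so $2t$ divides $k$. This excludes the Ree groups. The group
$\G_2(\F_{\ell^k})$ is simple for $k\ge2$, so part (1) is proved.

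Now let $G=\SO_m$, with $\ell$ odd. Then $(G^\sigma)^{\der}$ is simple and has
index $2$ in $G^\sigma$. It remains to show that every quadratic character
$\chi$ of $\Gamma$ is trivial. We regard $\chi$ as a character of $G_\Q$.
Unipotent elements have odd order, so $\chi(g)=1$ whenever $\bar r(g)$ is
unipotent.

If $g\in W_{v_i}$, the eigenvalues of $r(g)$ are powers of $v_i$, by
Lemma~\ref{seed}(1). As $v_i\equiv1\pmod\ell$, the element $\bar r(g)$ is
unipotent. So $\chi$ is trivial on $W_{v_1}$ and $W_{v_2}$. By
Lemma~\ref{quadratic}, $\chi$ is then a product of some of the characters
\[
\leg\cdot\ell,\qquad\leg\cdot p,\qquad\leg\cdot w .
\]
The value at $v_1$ shows that the second does not occur, and the value at
$v_2$ shows that the third does not occur. Finally, by Lemma~\ref{seed}(2) we
can choose the Frobenius element $\Fr_w\in W_w$ in the kernel of $\rho_w$.
Then $\bar r(\Fr_w)$ is unipotent, and $\chi(\Fr_w)=1$. Since
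$\leg w\ell=-1$, the first character does not occur either. Thus $\chi=1$ and
$\Gamma\cong\SO_m(\F_{\ell^k})^{\der}$.
\end{proof}

\section{On future directions}

We used two special properties of $V$. Its weights have multiplicity one,
which makes the Hodge--Tate weights distinct in Theorem~\ref{automorphy}. Its
non-zero weights form one orbit under a Coxeter element, which is the basis of
Lemma~\ref{coxeter}. Both properties fail for the $26$-dimensional
representation of $\mathrm F_4$, so the case of $\mathrm F_4$ raised in
\cite{KLS2} is not reached by this argument. As in \cite{KLS2}, we also cannot
prescribe the exact value of $k$.

\begin{thebibliography}{BLGGT}

\bibitem[BLGGT]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor,
\emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179}
(2014), 501--609.

\bibitem[BG]{BG} R.~Bellovin and T.~Gee, \emph{$G$-valued local deformation
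rings and global lifts}, Algebra Number Theory \textbf{13} (2019), 333--378.

\bibitem[BHKT]{BHKT} G.~B\"ockle, M.~Harris, C.~Khare and J.~Thorne,
\emph{$\hat G$-local systems on smooth projective curves are potentially
automorphic}, Acta Math. \textbf{223} (2019), 1--111.

\bibitem[BCE+]{BCE} G.~Boxer, F.~Calegari, M.~Emerton, B.~Levin, K.~Madapusi
Pera and S.~Patrikis, \emph{Compatible systems of Galois representations
associated to the exceptional group $E_6$}, Forum Math. Sigma \textbf{7}
(2019), e4.

\bibitem[BCG]{BCG} G.~Boxer, F.~Calegari and T.~Gee, \emph{Cuspidal cohomology
classes for $\GL_n(\Z)$}, arXiv:2309.15944.

\bibitem[Ca1]{Ca1} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques
associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{19} (1986), 409--468.

\bibitem[Ca2]{Ca2} H.~Carayol, \emph{Formes modulaires et repr\'esentations
galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math.
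\textbf{165} (1994), 213--237.

\bibitem[Ch]{Ch} G.~Chenevier, \emph{Subgroups of $\mathrm{Spin}(7)$ or
$\SO(7)$ with each element conjugate to some element of $\G_2$ and
applications to automorphic forms}, Doc. Math. \textbf{24} (2019), 95--161.

\bibitem[CH]{CH} A.~M.~Cohen and A.~G.~Helminck, \emph{Trilinear alternating
forms on a vector space of dimension $7$}, Comm. Algebra \textbf{16} (1988),
1--25.

\bibitem[GS]{GS} W.~T.~Gan and G.~Savin, \emph{The local Langlands conjecture
for $G_2$}, arXiv:2209.07346.

\bibitem[HKT]{HKT} M.~Harris, C.~Khare and J.~Thorne, \emph{A local Langlands
parameterization for generic supercuspidal representations of $p$-adic $G_2$},
with an appendix by G.~Savin, arXiv:1909.05933.

\bibitem[KLS1]{KLS1} C.~Khare, M.~Larsen and G.~Savin, \emph{Functoriality and
the inverse Galois problem}, Compos. Math. \textbf{144} (2008), 541--564.

\bibitem[KLS2]{KLS2} C.~Khare, M.~Larsen and G.~Savin, \emph{Functoriality and
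the inverse Galois problem II: groups of type $B_n$ and $G_2$}, Ann. Fac. Sci.
Toulouse Math. \textbf{19} (2010), 37--70; arXiv:0807.0861.

\bibitem[KW]{KW} C.~Khare and J.-P.~Wintenberger, \emph{Serre's modularity
conjecture (I), (II)}, Invent. Math. \textbf{178} (2009), 485--504, 505--586.

\bibitem[LP]{LP} M.~Larsen and R.~Pink, \emph{Finite subgroups of algebraic
groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem[Pa]{Pa} S.~Patrikis, \emph{Deformations of Galois representations and
exceptional monodromy}, Invent. Math. \textbf{205} (2016), 269--336.

\bibitem[PT]{PT} S.~Patrikis and S.~Tang, \emph{Potential automorphy of
$\mathrm{GSpin}_{2n+1}$-valued Galois representations}, arXiv:1910.03164.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Exemples de plongements des groupes
$\PSL_2(\F_p)$ dans des groupes de Lie simples}, Invent. Math. \textbf{124}
(1996), 525--562.

\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Linear algebraic groups}, 2nd ed.,
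Birkh\"auser, 1998.

\bibitem[Th]{Th} J.~Thorne, \emph{On the automorphy of $l$-adic Galois
representations with small residual image}, J. Inst. Math. Jussieu \textbf{11}
(2012), 855--920.

\bibitem[W]{W} G.~Wiese, \emph{On projective linear groups over finite fields
as Galois groups over the rational numbers}, in: Modular forms on
Schiermonnikoog, Cambridge Univ. Press, 2008, 343--350.

\end{thebibliography}

\end{document}
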